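\documentclass[12pt]{article}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\begin{center}
\Large\bf A short proof of the exact solution of\\
matricial $\Phi^3_2$ quantum field theory
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\bf MSC 2020:} 81T32, 81T16, 05A15

\begin{abstract}
\noindent
We give a short and unconditional proof of the formula of Grosse, Sako
and Wulkenhaar for the planar $(1{+}\dots{+}1)$-point functions of the
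$\Phi^3_2$ matrix model. Each additional boundary component is
represented by a dipole in the spectral measure. The whole hierarchy of
Schwinger-Dyson equations then becomes a single quadratic equation. Its
solution is the Makeenko-Semenoff function with a shifted branch point,
and the formula is the Lagrange series in this shift. The identity for
Bell polynomials which was left as a conjecture in the original work is
not needed; it follows from the result.
\end{abstract}

\section{Introduction}

The cubic matrix model in an external field was introduced by Kontsevich
\cite{Kontsevich} to compute intersection numbers on moduli spaces of
curves. Its planar 1-point function solves a non-linear integral
equation and was found by Makeenko and Semenoff \cite{MS}. The same
model describes a $\Phi^3$ field theory on Moyal space, which Grosse and
Steinacker renormalised in \cite{GS}.

Grosse, Sako and Wulkenhaar \cite{GSW} went on to the planar correlation
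functions with any number $B$ of boundary components. Their main result
\cite[Thm.~5.12]{GSW} states that for $B\geq 3$
\begin{align}
G(X^1|\dots|X^B)&=(-2\lambda)^{3B-4}\,\frac{d^{B-3}}{dt^{B-3}}
\Bigg(\frac{1}{R(t)^{B-2}}\prod_{\beta=1}^B
\frac{1}{\sqrt{X^\beta+c-2t}^{\,3}}\Bigg)\Bigg|_{t=0},
\label{main}
\\
R(t)&:=1-\int_1^\Xi\frac{d\rho(T)}{\sqrt{T{+}c}\;
\big(\sqrt{T{+}c}+\sqrt{T{+}c{-}2t}\,\big)\sqrt{T{+}c{-}2t}}\;.
\label{R}
\end{align}
Here $\lambda$ is the coupling constant, $\rho$ the spectral measure,
$c$ is fixed by renormalisation, and the cut-off $\Xi$ is sent to
$\infty$. Their derivation inserts an ansatz into the Schwinger-Dyson
(SD) equations, extracts an overdetermined recursion for its
coefficients, solves part of the recursion by Bell polynomials and
resums. The remaining part is a family of identities
\cite[Conj.~5.11]{GSW} which they tested by computer, so that the theorem
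is stated conditionally.

Grosse, Hock and Wulkenhaar \cite{GHW}, see also \cite{Hock}, later
solved the SD-equations recursively in every genus. They add one boundary
at a time by a differential operator in the moments of $\rho$. The proof
that this operator respects the equations is combinatorial and takes an
appendix of lemmas. The model is also governed by topological recursion
\cite{Eynard}.

\smallskip

In this paper we add all boundaries at once. We place a dipole of
strength proportional to $\epsilon_\beta$ at each point $X^\beta$,
$\beta\geq 2$, and include these dipoles in $\rho$. The SD-equations are
then the multilinear terms in $\epsilon$ of the Makeenko-Semenoff
equation (section~\ref{sec:one}). That equation is no harder to solve
with dipoles than without. They move the branch point from $c$ to
$c-2\tau$, and Lagrange's series in $\tau$ gives (\ref{main})
(section~\ref{sec:B}). There is no ansatz for $B\geq 2$, no induction on
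$B$, no expansion in moments and no integral operator to invert.

The ingredients have a long history. Creating a boundary by varying the
potential is the loop insertion of Ambj\o rn, Jurkiewicz and Makeenko
\cite{AJM}. Closed formulae with $B-3$ derivatives were obtained for the
one-matrix model there and by Moore, Seiberg and Staudacher \cite{MSS}.
Ambj\o rn and Kristjansen \cite{AK} observed that in the Kontsevich model
loop insertion is the derivative with respect to an eigenvalue of the
squared external matrix; our dipole is this derivative. The equation for
$\tau$ is the genus-zero string equation in the form of \cite{MS,IZ}. The
equation for the branch point also motivates the operator of \cite{GHW},
see \cite[Remark~3.6]{Hock}. Linear functionals as weights for boundaries
are used for Weil-Petersson volumes in \cite{BZ}. Our contribution is to
combine these ideas into a complete two-page proof of (\ref{main}).

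\smallskip

The proof takes from \cite{GSW} only the equations to be solved, which we
recall in section~\ref{sec:setup}. For completeness we derive them from
the Feynman rules in section~\ref{sec:graphs}. A reader who accepts the
SD-equations as the definition of the model can skip that section.

\section{The setup}
\label{sec:setup}

The action is $V\,\mathrm{tr}(E\Phi^2+\kappa\Phi+\frac{\lambda}{3}\Phi^3)$
for Hermitean $\mathcal{N}\times\mathcal{N}$-matrices $\Phi$. We set the
mass to $1$, so that our $\lambda$ is the $\tilde\lambda$ of \cite{GSW}.
In the limit $\mathcal{N},V\to\infty$ with $\mathcal{N}/V=\Lambda^2$, the
eigenvalues of $E$ become $\frac12+e(x)$ with $x\in[0,\Lambda^2]$, where
$e$ is increasing and $e(0)=0$. We use the variable
$X=(2e(x)+1)^2\in[1,\Xi]$ and let $\rho$ be the image of the measure
$8\lambda^2dx$ under $x\mapsto X$. The Moyal plane has $e(x)=x$ and
$d\rho(T)=2\lambda^2\,dT/\sqrt{T}$. The two-dimensional growth of $e$
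enters only through the bound
\begin{align}
\int_1^\infty \frac{|d\rho(T)|}{T}<\infty .
\label{UV}
\end{align}

We write $f[X,T]:=\frac{f(X)-f(T)}{X-T}$, extended continuously to $X=T$.
For a non-empty set $J=\{j_1,\dots,j_p\}\subset\{2,3,\dots\}$ we put
\begin{align}
W_J(X):=2\lambda\, G(X|X^{j_1}|\dots|X^{j_p}),\qquad
W_\emptyset(X):=W(X):=\sqrt{X}+2\lambda\, G(X).
\end{align}
The SD-equation for the 1-point function is
\begin{align}
W(X)^2+\int_1^\Xi d\rho(T)\,W[X,T]=X+C ,
\label{SD1}
\end{align}
where the constant $C$ is adjusted to the renormalisation condition
$W(1)=1$. The SD-equations for $J\neq\emptyset$ are
\begin{align}
\sum_{I\subset J}W_I(X)\,W_{J\setminus I}(X)
+\int_1^\Xi d\rho(T)\,W_J[X,T]
+32\lambda^3\sum_{\beta\in J}
\partial_T W_{J\setminus\{\beta\}}[X,T]\Big|_{T=X^\beta}=0 ,
\label{SDJ}
\end{align}
with $I=\emptyset$ and $I=J$ included in the first sum. Equation
(\ref{SD1}) is \cite[eq.~(4.12)]{GSW}. Equation (\ref{SDJ}) is $4\lambda$
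times \cite[eq.~(5.7)]{GSW}, where the term denoted there by
$G(X,X^\beta,X^\beta|\dots)$ has been written out as
$8\lambda\,\partial_TW_{J\setminus\{\beta\}}[X,T]|_{T=X^\beta}$.

\begin{defn}
\label{def:model}
For $\Xi<\infty$, the correlation functions are the solution of
(\ref{SD1}), (\ref{SDJ}) and $W(1)=1$ in power series of $\lambda$, with
coefficients smooth in $X$, such that $W=\sqrt{X}+\mathcal{O}(\lambda)$
and $W_J=\mathcal{O}(\lambda)$ for $J\neq\emptyset$. For $\Xi=\infty$
they are the limit of these series, taken order by order.
\end{defn}

There is at most one such solution. Indeed, since
$\rho=\mathcal{O}(\lambda^2)$, the order $\lambda^n$ of (\ref{SDJ})
expresses $2\sqrt{X}\,W_J^{(n)}$ by coefficients of lower order, for
every $n\geq 1$. In the same way (\ref{SD1}) determines
$2\sqrt{X}\,W^{(n)}-C^{(n)}$, and $W^{(n)}(1)=0$ then fixes $C^{(n)}$. It
therefore suffices to exhibit one solution.

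\section{Solution for $B=1$ in presence of dipoles}
\label{sec:one}

In this section $\Xi$ is finite and $\rho$ is any complex measure on
$[1,\Xi]$.

\subsection{One equation for all $B$}

Fix points $X^2,\dots,X^B\geq 1$ and introduce parameters
$\epsilon=(\epsilon_2,\dots,\epsilon_B)$. For a smooth function $f$ of
the variable $T$ let
\begin{align}
\langle f(T)\rangle:=\int_1^\Xi d\rho(T)\,f(T)
+32\lambda^3\sum_{\beta=2}^B\epsilon_\beta\, f'(X^\beta).
\label{bracket}
\end{align}

\begin{lem}
\label{lem:one}
Let $\cW(X)$ be a power series in $\epsilon$, with coefficients smooth in
$X$, which satisfies
\begin{align}
\cW(X)^2+\big\langle\cW[X,T]\big\rangle=X+C
\label{master}
\end{align}
with $C$ independent of $\epsilon$. Then the coefficients $W_J$ of
$\epsilon^J:=\prod_{\beta\in J}\epsilon_\beta$ in $\cW$ satisfy
(\ref{SD1}) and (\ref{SDJ}).
\end{lem}

\begin{proof}
These equations are the coefficients of $1$ and of $\epsilon^J$ in
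(\ref{master}).
\end{proof}

\subsection{Solution with a free branch point}

Let $\Omega:=\mathbb{C}\setminus{]{-}\infty,-1]}$. For $s\in\Omega$ and
$X,T\geq 1$ we abbreviate
\[
z:=\sqrt{X+s},\qquad y:=\sqrt{T+s},\qquad k:=\frac{1}{y(z+y)} ,
\]
where the roots have positive real part. Following \cite{MS} we consider
\begin{align}
w_s(X):=z+\frac12\langle k\rangle,\qquad
\sigma(s):=s+\Big\langle\frac1y\Big\rangle .
\label{ws}
\end{align}

\begin{prop}
\label{prop:MS}
For all $s\in\Omega$ and all $\epsilon$ one has
\begin{align}
\partial_s w_s(X)&=\frac{\sigma'(s)}{2z},
\label{flow}
\\
w_s(X)^2+\big\langle w_s[X,T]\big\rangle&=X+\sigma(s).
\label{MSeq}
\end{align}
\end{prop}

\begin{proof}
From $\partial_s z=\frac1{2z}$ and $\partial_s y=\frac{1}{2y}$ we get
$\partial_s k=-k\big(\frac{1}{2y^2}+\frac{1}{2zy}\big)=-\frac{1}{2zy^3}
=\frac1z\,\partial_s\frac1y$, which gives (\ref{flow}).

The divided difference of $\frac1z$ is
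$\frac{1/z-1/y}{z^2-y^2}=-\frac kz$. By (\ref{flow}), the $s$-derivative
of the lhs of (\ref{MSeq}) is therefore
\[
\frac{\sigma'(s)}{z}\Big(w_s(X)-\frac12\langle k\rangle\Big)=\sigma'(s).
\]
So the two sides of (\ref{MSeq}) differ by a constant on the connected
set $\Omega$. Now let $s\to+\infty$. Uniformly for bounded $X,T$, the
function $k$ and its derivatives are $\mathcal{O}(s^{-1})$. Hence
$w_s=z+\mathcal{O}(s^{-1})$, and the first two $X$-derivatives of $w_s$
are $\mathcal{O}(s^{-1/2})$. Both sides of (\ref{MSeq}) are thus
$X+s+\mathcal{O}(s^{-1/2})$, and the constant is zero.
\end{proof}

\section{Solution for $B\geq 2$ boundaries}
\label{sec:B}

\subsection{The shift of the branch point}

We keep $\Xi$ finite, fix $c\in\Omega$ with $R(0)\neq 0$ and put
$C:=c+\int_1^\Xi \frac{d\rho(T)}{\sqrt{T+c}}$. By (\ref{MSeq}), $w_s$
solves (\ref{master}) as soon as $\sigma(s)=C$. We write $s=c-2t$,
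$X^1:=X$ and $f_\beta(t):=\sqrt{X^\beta+c-2t}^{\,-3}$. The definition
(\ref{R}) says that
\[
\int_1^\Xi d\rho(T)\Big(\frac{1}{\sqrt{T+c-2t}}-\frac{1}{\sqrt{T+c}}\Big)
=2t\,\big(1-R(t)\big).
\]
Consequently
$\sigma(c-2t)-C=-2tR(t)-16\lambda^3\sum_{\beta=2}^B\epsilon_\beta f_\beta(t)$,
and near $t=0$ the condition $\sigma(s)=C$ reads
\begin{align}
t=\phi(t),\qquad
\phi(t):=\frac{(-2\lambda)^3}{R(t)}\sum_{\beta=2}^B\epsilon_\beta f_\beta(t).
\label{string}
\end{align}

We recall Lagrange's theorem \cite[\S 7.32]{WW}. If $\phi$ and $H$ are
holomorphic near the disk $|t|\leq r$ and $|\phi|<r$ on its boundary,
then $t=\phi(t)$ has exactly one root $\tau$ in the disk,
and\footnote{By Rouch\'e's theorem and the residue theorem,
$2\pi\mathrm{i}\,(H(\tau)-H(0))=\oint H\,d\log(1-\phi/t)
=-\oint H'\log(1-\phi/t)\,dt$. Expanding the logarithm gives
(\ref{Lagrange}).}
\begin{align}
H(\tau)=H(0)+\sum_{n=1}^\infty\frac{1}{n!}\,\frac{d^{n-1}}{dt^{n-1}}
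\Big(H'(t)\,\phi(t)^n\Big)\Big|_{t=0}.
\label{Lagrange}
\end{align}
This applies to (\ref{string}) if first $r$ and then $\epsilon$ are
chosen small. The root $\tau$ is holomorphic in $\epsilon$ and vanishes
at $\epsilon=0$. We have thus found a solution of (\ref{master}),
\begin{align}
\cW(X):=w_{c-2\tau}(X).
\label{solution}
\end{align}
It remains to read off its coefficients.

\subsection{Solution for the $(1{+}\dots{+}1)$-point functions}

The point of the next lemma is that $H_\beta$ does not depend on
$\epsilon$.

\begin{lem}
\label{lem:H}
For $\beta=2,\dots,B$ let $H_\beta(t)$ be the value of
$\frac{8\lambda^3}{zy(z+y)^2}$ at $s=c-2t$ and $T=X^\beta$. Then
\begin{align}
\frac{\partial\cW(X)}{\partial\epsilon_\beta}=H_\beta(\tau),\qquad
H_\beta'(t)=8\lambda^3f_1(t)f_\beta(t).
\end{align}
\end{lem}

\begin{proof}
Let $s=c-2\tau$, and evaluate everything at $T=X^\beta$. Differentiating
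$\sigma(s)=C$ gives
$\sigma'(s)\frac{\partial s}{\partial\epsilon_\beta}
=-32\lambda^3\partial_T\frac1y$. With (\ref{flow}) we obtain
\[
\frac{\partial\cW}{\partial\epsilon_\beta}
=16\lambda^3\partial_Tk
+\frac{\sigma'(s)}{2z}\frac{\partial s}{\partial\epsilon_\beta}
=16\lambda^3\partial_T\Big(k-\frac{1}{zy}\Big)
=-16\lambda^3\partial_T\frac{1}{z(z+y)}
=\frac{8\lambda^3}{zy(z+y)^2}.
\]
For $s=c-2t$ we have $\partial_tz=-\frac1z$ and $\partial_ty=-\frac1y$,
so that
$H_\beta'=\big(\frac1{z^2}+\frac1{y^2}+\frac{2}{zy}\big)H_\beta
=\frac{8\lambda^3}{z^3y^3}$.
\end{proof}

\begin{thm}
\label{thm:main}
Let $\Xi\leq\infty$. Define $G(X^1|\dots|X^B)$ for $B\geq 3$ by
(\ref{main}), and let
\begin{align}
W(X)&=\sqrt{X+c}+\frac12\int_1^\Xi
\frac{d\rho(T)}{\sqrt{T+c}\,\big(\sqrt{X+c}+\sqrt{T+c}\,\big)},
\label{W}
\\
G(X|Y)&=\frac{4\lambda^2}{\sqrt{X+c}\,\sqrt{Y+c}\,
\big(\sqrt{X+c}+\sqrt{Y+c}\,\big)^2}.
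\label{G2}
\end{align}
\begin{enumerate}
\item[(i)] These functions solve the SD-equations (\ref{SDJ}) for all
$J\neq\emptyset$. This holds for every $\lambda\in\mathbb{C}$, every real
or complex measure $\rho$ obeying (\ref{UV}), and every $c\in\Omega$ with
$R(0)\neq0$.

\item[(ii)] Let $\rho$ be the measure of the $\Phi^3_2$ model, and let
$c=c(\lambda)$ be the solution of $W(1)=1$ with $c(0)=0$. Then these
functions are holomorphic in a disk around $\lambda=0$, and they are the
correlation functions of the model.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let first $\Xi<\infty$. By Lemma~\ref{lem:one}, the coefficients
$W_J$ of (\ref{solution}) solve (\ref{SD1}) and (\ref{SDJ}). Setting
$\epsilon=0$ in (\ref{solution}) gives (\ref{W}), and setting
$\epsilon=0$ in Lemma~\ref{lem:H} gives
$W_{\{\beta\}}=H_\beta(0)=2\lambda\,G(X|X^\beta)$ with $G$ as in
(\ref{G2}).

Now let $|J|=n+1\geq2$ and pick $\beta\in J$. Then $W_J$ is the
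coefficient of $\epsilon^{J\setminus\{\beta\}}$ in
$\partial\cW/\partial\epsilon_\beta=H_\beta(\tau)$. Since $\phi$ is
linear in $\epsilon$, only the $n$-th term of (\ref{Lagrange})
contributes. The coefficient of $\epsilon^{J\setminus\{\beta\}}$ in
$\phi^n/n!$ is
$(-2\lambda)^{3n}R^{-n}\prod_{\gamma\in J\setminus\{\beta\}}f_\gamma$.
Therefore
\[
W_J=8\lambda^3(-2\lambda)^{3n}\,\frac{d^{n-1}}{dt^{n-1}}
\Big(\frac{f_1(t)}{R(t)^n}\prod_{\gamma\in J}f_\gamma(t)\Big)\Big|_{t=0}.
\]
For $J=\{2,\dots,B\}$ we have $n=B-2$, and this is $2\lambda$ times
(\ref{main}).

To reach $\Xi=\infty$, restrict $\rho$ to $[1,\Xi']$ and let
$\Xi'\to\infty$ at fixed $c$. By (\ref{UV}), the function $W$, its
$X$-derivatives and the Taylor coefficients of $R$ converge. For $|J|=1$,
$W_J$ is independent of $\Xi'$. For $|J|\geq2$ it is a finite linear
combination of powers $(X+c)^{-3/2-j}$, $j\geq 0$, with convergent
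coefficients. In both cases $W_J[X,T]=\mathcal{O}(1/T)$ uniformly in
large $\Xi'$, so that (\ref{SDJ}) passes to the limit by dominated
convergence.

(ii) The measure $\rho$ is $\lambda^2$ times a fixed measure. Hence
$W(1)=1$ has the form $\sqrt{1+c}+\lambda^2g(c)=1$ with $g$ holomorphic
on $\Omega$. The implicit function theorem gives a holomorphic solution
$c=\mathcal{O}(\lambda^2)$, and $R(0)=1+\mathcal{O}(\lambda^2)$. All
functions are thus holomorphic near $\lambda=0$. For $\Xi<\infty$ their
Taylor series meet the conditions of Definition~\ref{def:model}, which
have at most one solution. Each Taylor coefficient is a polynomial,
independent of $\Xi$, in finitely many integrals of functions of size
$\mathcal{O}(1/T)$ against $\rho/\lambda^2$. By (\ref{UV}) it converges
to the corresponding coefficient for $\Xi=\infty$.
\end{proof}

\begin{rem}
\label{rem:Z}
The equations for $\Phi^3_4$ and $\Phi^3_6$ at finite cut-off
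\cite{GSW2} contain a wave function renormalisation $Z$. They follow by
rescaling. Apply (i) to the measure $\sqrt{Z}\rho$ and multiply each
$W_J$, including $W_\emptyset$, by $Z^{(|J|-1)/2}$. The result solves
(\ref{SDJ}) for $\rho$, and it is given by (\ref{main}) with the leading
$1$ in (\ref{R}) replaced by $1/\sqrt{Z}$.
\end{rem}

\begin{rem}
\label{rem:Bell}
Let $\rho_r:=\delta_{r,0}-\frac12\int d\rho(T)\,(T+c)^{-3/2-r}$. It is
shown in \cite[Sec.~5.5]{GSW} that inserting (\ref{main}) into
(\ref{SDJ}) and comparing coefficients produces the Bell polynomial
identities of \cite[Conj.~5.11]{GSW} at the arguments
$x_r=-\frac{(2r+1)!!\,\rho_r}{(r+1)\rho_0}$. By Vandermonde's
determinant, a complex measure with finitely many atoms realises
$\rho_0=1$ together with any prescribed $\rho_1,\dots,\rho_n$. Combined
with that computation, part (i) therefore proves the conjecture.
\end{rem}

\section{From planar graphs to Schwinger-Dyson equations}
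\label{sec:graphs}

The dipoles also lead to a quick derivation of (\ref{SD1}) and
(\ref{SDJ}) from the Feynman rules of \cite[Sec.~2]{GSW}. Let
$\Xi<\infty$. We consider connected graphs on the oriented sphere with
black vertices of valence $3$ and weight $-\lambda$, counterterm vertices
of valence $1$ and weight $-\kappa=\mathcal{O}(\lambda)$, and $B$
numbered white vertices of valence $1$ which lie in different faces. The
face of the white vertex $\beta$ has label $X^\beta$. The other faces are
internal, and their labels are integrated against $\rho/(8\lambda^2)$. An
edge between faces labelled $X$ and $U$ has weight
$P(X,U)=2/(\sqrt{X}+\sqrt{U})$.

Let $G(X^1|\dots|X^B)$ be the sum of the amplitudes of all these graphs,
with $\kappa$ fixed order by order through $G(1)=0$. Each order in
$\lambda$ contains finitely many graphs. There are no symmetry factors,
because a white vertex roots the graph.

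\begin{prop}
\label{prop:graphs}
These sums satisfy (\ref{SD1}) and (\ref{SDJ}) with $C=-4\lambda\kappa$.
They are therefore the correlation functions of
Definition~\ref{def:model}.
\end{prop}

\begin{proof}
Let $\cG(X)$ be the sum for $B=1$, with the same $\kappa$, but with
$\langle\,\cdot\,\rangle/(8\lambda^2)$ acting on each internal face in
place of the integral. Put $\cW:=\sqrt{X}+2\lambda\cG$. By
Lemma~\ref{lem:one} it is enough to show that $\cW$ has the coefficients
$W_J$ and satisfies (\ref{master}). We use the identity
\begin{align}
4\lambda\,\frac{P(X,U)-P(Y,U)}{X-Y}=-\lambda\,P(X,Y)\,P(X,U)\,P(Y,U),
\label{vertex}
\end{align}
whose rhs is the weight of a black vertex with its three edges.

To extract the coefficient of $\epsilon^J$ from $\cG$, one chooses for
each $\beta\in J$ a different internal face and applies
$4\lambda\partial_T$ to its label at $T=X^\beta$. By (\ref{vertex}) for
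$X=Y=T$, this operator attaches a leg ending in a white vertex inside the
face, summed over all sides of edges which border the face. Every graph
with white vertices $\{1\}\cup J$ is obtained exactly once. Indeed, the
leg of $\beta\in J$ ends at a black vertex without a loop, because the
graph is connected and has the white vertex $1$ in another face. So the
leg can be deleted and the resulting vertex of valence $2$ erased. Hence
the coefficient of $\epsilon^J$ in $\cW$ is $W_J$.

Next, let $\cG(X,Y)$ be the analogous sum over graphs with one white
vertex of valence $2$, whose corners lie in two different faces labelled
$X$ and $Y$. We claim that
\begin{align}
\sqrt{X}\,\cG(X)&=-\kappa-\lambda\,\cG(X)^2
-\frac{1}{8\lambda}\big\langle\cG(X,T)\big\rangle,
\label{Tutte}
\\
\cG(X,Y)&=P(X,Y)+4\lambda\,\cG[X,Y].
\label{Ward}
\end{align}
The first equation is Tutte's decomposition \cite{Tutte}. Remove the edge
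at the white vertex, which has weight $1/\sqrt{X}$. It ends either at a
counterterm or at a black vertex. In the second case, the corner opposite
to the edge belongs either to the face $X$, and then the graph splits at
this vertex into two graphs of $\cG(X)$, or to an internal face $T$, and
then a graph of $\cG(X,T)$ remains.

The second equation is the Ward-Takahashi identity. Take a graph of
$\cG(Y)$, walk around its external face from the white vertex, and change
the label from $Y$ to $X$ on one side of an edge after the other. This
writes $4\lambda\,\cG[X,Y]$ as a telescoping sum over these sides. By
(\ref{vertex}), each term is the amplitude of the graph in which a new
edge joins the white vertex to a new black vertex on that side, cutting
the external face into two faces $X$ and $Y$. Every graph of $\cG(X,Y)$,
except the single loop of weight $P(X,Y)$, is obtained exactly once: the
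orientation tells which of the two edges at the white vertex is the new
one, and this edge can be deleted because it separates two different
faces.

Equation (\ref{Ward}) says that $\cG(X,Y)=2\cW[X,Y]$. With this,
$4\lambda$ times (\ref{Tutte}) is (\ref{master}).
\end{proof}

\section{Summary}

We have proved the formula (\ref{main}) of \cite{GSW} without any
conjectural input. It solves the planar SD-equations for every admissible
measure and every non-critical $c$, and it is the sum of the renormalised
planar graphs. The proof also accounts for its shape. The function
$tR(t)$ is the string equation expanded about the undeformed branch
point, each factor $(X^\beta+c-2t)^{-3/2}$ with $\beta\geq 3$ is the
contribution of one dipole to that equation, and the $B-3$ derivatives
are those of Lagrange's series. The argument is confined to genus zero;
for higher genus we refer to \cite{GHW}.

\begin{thebibliography}{99}

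\bibitem{Kontsevich}
M.~Kontsevich, ``Intersection theory on the moduli space of curves and
the matrix Airy function,'' Commun.\ Math.\ Phys.\ {\bf 147} (1992) 1.

\bibitem{MS}
Yu.~Makeenko and G.~W.~Semenoff, ``Properties of Hermitean matrix models
in an external field,'' Mod.\ Phys.\ Lett.\ A {\bf 6} (1991) 3455.

\bibitem{GS}
H.~Grosse and H.~Steinacker, ``Renormalization of the noncommutative
$\phi^3$ model through the Kontsevich model,'' Nucl.\ Phys.\ B {\bf 746}
(2006) 202.

\bibitem{GSW}
H.~Grosse, A.~Sako and R.~Wulkenhaar, ``Exact solution of matricial
$\Phi^3_2$ quantum field theory,'' Nucl.\ Phys.\ B {\bf 925} (2017) 319
[arXiv:1610.00526].

\bibitem{GHW}
H.~Grosse, A.~Hock and R.~Wulkenhaar, ``A Laplacian to compute
intersection numbers on $\overline{\mathcal{M}}_{g,n}$ and correlation
functions in NCQFT,'' arXiv:1903.12526.

\bibitem{Hock}
A.~Hock, ``Matrix field theory,'' PhD thesis, M\"unster (2020)
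[arXiv:2005.07525].

\bibitem{Eynard}
B.~Eynard, \emph{Counting surfaces}, Birkh\"auser (2016).

\bibitem{AJM}
J.~Ambj\o rn, J.~Jurkiewicz and Yu.~Makeenko, ``Multiloop correlators for
two-dimensional quantum gravity,'' Phys.\ Lett.\ B {\bf 251} (1990) 517.

\bibitem{MSS}
G.~Moore, N.~Seiberg and M.~Staudacher, ``From loops to states in
two-dimensional quantum gravity,'' Nucl.\ Phys.\ B {\bf 362} (1991) 665.

\bibitem{AK}
J.~Ambj\o rn and C.~F.~Kristjansen, ``From 1-matrix model to Kontsevich
model,'' Mod.\ Phys.\ Lett.\ A {\bf 8} (1993) 2875 [hep-th/9307063].

\bibitem{IZ}
C.~Itzykson and J.-B.~Zuber, ``Combinatorics of the modular group II: the
Kontsevich integrals,'' Int.\ J.\ Mod.\ Phys.\ A {\bf 7} (1992) 5661.

\bibitem{BZ}
T.~Budd and B.~Zonneveld, ``Topological recursion of the Weil-Petersson
volumes of hyperbolic surfaces with tight boundaries,'' arXiv:2307.04708.

\bibitem{WW}
E.~T.~Whittaker and G.~N.~Watson, \emph{A course of modern analysis},
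4th ed., Cambridge University Press (1927).

\bibitem{GSW2}
H.~Grosse, A.~Sako and R.~Wulkenhaar, ``The $\Phi^3_4$ and $\Phi^3_6$
matricial QFT models have reflection positive two-point function,''
Nucl.\ Phys.\ B {\bf 926} (2018) 20 [arXiv:1612.07584].

\bibitem{Tutte}
W.~T.~Tutte, ``On the enumeration of planar maps,'' Bull.\ Amer.\ Math.\
Soc.\ {\bf 74} (1968) 64.

\end{thebibliography}

\end{document}
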